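\documentclass[reqno,12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathfrak{X}}

\numberwithin{equation}{section}

\title{On the exactness of the Pavic--Schreieder complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lange's theorem that the Pavic--Schreieder complex of a strictly semi-stable family is exact if the geometric generic fibre has a decomposition of the diagonal. Instead of resolving the singularities of a ramified base-change, we write down curves through them.
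\end{abstract}

\maketitle

\section{Introduction}

Nicaise--Shinder \cite{NS19} and Kontsevich--Tschinkel \cite{KT19} show that, in characteristic $0$, the strata of the special fibre of a degeneration can obstruct the (stable) rationality of the geometric generic fibre. Pavic--Schreieder \cite{PS23} obtain an obstruction of this kind to decompositions of the diagonal, in the spirit of \cite{Voi15,CTP16}. Let $\X$ be a strictly semi-stable scheme over a discrete valuation ring (dvr), and let $\iota_i \colon Y_i \hookrightarrow \X$, $i \in I$, be the components of its special fibre $Y$. Their obstruction is the homology of the complex
\begin{equation}\label{eq:complex}
    \bigoplus_{j \in I} \CH_1(Y_j) \overset{\Phi}{\longrightarrow} \bigoplus_{i \in I} \CH_0(Y_i) \xrightarrow{\sum_i \deg} \Z \longrightarrow 0,
    \qquad \Phi = \sum_{i,j \in I} \iota_i^\ast (\iota_j)_\ast .
\end{equation}
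The purpose of this note is to give a simple proof of the following result.

\begin{theorem}[{Lange \cite[Theorem 1.1]{Lan24}}]\label{thm:main}
Let $\X$ be a strictly semi-stable proper scheme over a dvr $R$ whose residue field $k$ is algebraically closed. If the geometric generic fibre of $\X$ has a decomposition of the diagonal, then the complex \eqref{eq:complex} of the family $\X \times_R A \to \Spec A$ is exact for every unramified extension of dvr's $A/R$.
\end{theorem}

The characteristic and the residue field extension of $A/R$ are arbitrary. In \cite[Theorem 1.1]{Lan24} the family is projective, but properness is enough for our argument.

Pavic--Schreieder prove the exactness when the diagonal decomposes already over the fraction field of $R$. Under the geometric hypothesis they prove it modulo $2$ when the components of $Y$ form a chain, see \cite[Theorem 1.2]{PS23}. Lange reduces the general case to the first of these results. He makes a ramified base-change, passes to Hartl's resolution \cite{Har01}, finds generators for the one-cycles on the new special fibre, and compares the old and the new complex by toric intersection theory. Using \cite{SS10}, he then applies the theorem to zero-cycles on geometrically rational varieties over $k((t))$, see \cite[Corollary 1.2]{Lan24}. Lange--Schreieder \cite{LS24} develop a refined obstruction, which applies to non-proper families without triple intersections.

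Our proof uses no resolution, no toric geometry, and none of the results of \cite{PS23,Lan24}. The idea is visible for the local equation $x_1x_2 = t$. After the base-change $t = s^r$, the sections
\[
    (x_1,x_2) = (s^{a},s^{r-a}), \qquad 0 < a < r,
\]
pass through the singular point $y$. Their images in $\X$ meet the two branches in $a[y]$ and $(r-a)[y]$. The difference of two consecutive sections therefore has degree $0$ on the generic fibre and restricts to $([y],-[y])$. If zero-cycles of degree $0$ are trivial on the generic fibre of the base-change, then $([y],-[y])$ must lie in the image of $\Phi$. This makes the cokernel of $\Phi$ a quotient of $\CH_0(Y)$. The same sections show, by specialization, that the degree is injective on $\CH_0(Y)$, and the theorem follows.

Several ingredients are borrowed. Lifting zero-cycles and applying the localization sequence is the method by which \cite[Theorem 1.2 (1)]{PS23} is proved, where the cycles are first moved into the smooth locus of $Y$. The specialization map is due to Fulton \cite[\S 20.3]{Ful98}. The classes $([y],-[y])$ are also singled out in the proof of \cite[Theorem 6.1]{Lan24}, and our exponents correspond to the coefficients in the key formula \cite[Proposition 5.9]{Lan24}. Horizontal curves through singular points of a special fibre are a known tool in the study of the index, see \cite{GLL13} and \cite[\S 2]{KN15}. What we add is the observation that such curves on the unresolved base-change give the theorem directly.

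Section \ref{sec:preliminaries} collects standard facts. We construct the curves in Section \ref{sec:lifting}, apply them to the cokernel of $\Phi$ in Section \ref{sec:analysis}, and deduce Theorem \ref{thm:main} in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Chow groups}

We write $\CH_l$ for the Chow group of cycles of Krull dimension $l$, and $\kappa(y)$ for the residue field of a point $y$. Let $\X$ be proper and flat over a dvr, with generic fibre $X$ and special fibre $Y$. We use the following facts from \cite[\S 1.8, \S 2.3, \S 2.6 and \S 20.1]{Ful98}. They do not require $\X$ to be regular.
\begin{enumerate}[label=(F\arabic*)]
    \item\label{F:loc} The localization sequence $\CH_1(Y) \to \CH_1(\X) \to \CH_0(X) \to 0$ is exact.
    \item\label{F:gysin} An effective Cartier divisor $\iota \colon D \hookrightarrow \X$ defines a map $\iota^\ast \colon \CH_1(\X) \to \CH_0(D)$. For an integral curve $Z$, the class $\iota^\ast[Z]$ is $[D \cap Z]$ if $Z \not\subset D$, and $c_1(\mathcal{O}(D)) \cap [Z]$ if $Z \subset D$.
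    \item\label{F:proj} Let $V$ be a dvr and let $f \colon \Spec V \to \X$ be a finite morphism which sends the closed point to $y$ with trivial residue field extension. If a local equation $g$ of $D$ at $y$ satisfies $f^\ast g \neq 0$, then the projection formula gives
    \[
        \iota^\ast f_\ast [\Spec V] = \ord_V(f^\ast g) \cdot [y].
    \]
    Both sides are $0$ if $y \notin D$.
\end{enumerate}

\subsection{Decomposition of the diagonal}\label{sec:diagonal}

A decomposition of the diagonal of an $n$-dimensional variety (integral by convention) $X$ over a field $F$ is an equality $[\Delta_X] = [X \times z] + [W]$ in $\CH_n(X \times_F X)$, with $z$ a zero-cycle of degree $1$ and $W$ a cycle not dominating the first factor. If $X$ is smooth, proper and geometrically integral and has such a decomposition, then $\deg \colon \CH_0(X_{F'}) \to \Z$ is an isomorphism for every field extension $F'/F$, see \cite[Proposition 1.4]{CTP16}.

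\subsection{Strictly semi-stable families}\label{sec:semistable}

Let $R$ be a dvr with uniformizer $t$, fraction field $K$ and residue field $k$. We call a regular, flat and proper $R$-scheme $\X$ \emph{strictly semi-stable} if its special fibre $Y$ is reduced and every non-empty intersection of $m \geq 1$ distinct components $Y_i$ is smooth over $k$ and of codimension $m$ in $\X$. As $\sum_i Y_i$ is the divisor of $t$, the sequence \eqref{eq:complex} is a complex by \ref{F:gysin}.

Let $y \in Y$ be a closed point and let $Y_1,\dots,Y_m$ be the components through $y$. Their local equations extend to a regular system of parameters $x_1,\dots,x_n$ of $\mathcal{O}_{\X,y}$. After multiplying $x_1$ by a unit, we have
\begin{equation}\label{eq:local}
    t = x_1 \cdots x_m, \qquad Y_i = \{x_i = 0\} \ \text{ near } y \text{ for } 1 \leq i \leq m.
\end{equation}

Assume now that $k$ is algebraically closed. Then $dx_1,\dots,dx_n$ generate $\Omega_{\X/R}$ near $y$, and $\sum_{i \leq m} dx_i/x_i = 0$ on the generic fibre $X$. Every point of $X$ specializes to some such $y$, so $\Omega_{X/K}$ is locally generated by $n-1 = \dim X$ elements. Hence $X$ is smooth.

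An extension of dvr's $A/R$ is \emph{unramified} if $t$ is a uniformizer of $A$. In this case $\X_A = \X \times_R A$ is strictly semi-stable over $A$, see \cite[Proposition 1.3]{Har01}. The components of its special fibre are the $Y_i \times_k L$, where $L$ is the residue field of $A$.

\subsection{Totally ramified extensions}

Let $A$ be a complete dvr with uniformizer $t$. An \emph{Eisenstein polynomial} of degree $r$ over $A$ is a polynomial
\begin{equation}\label{eq:eisenstein}
    E = T^r - t\,u(T), \qquad u \in A[T], \quad \deg u < r, \quad u(0) \in A^\ast.
\end{equation}
We recall two facts from \cite[I, \S 6, Propositions 17 and 18, and II, \S 2]{Ser79}.
\begin{enumerate}[label=(E\arabic*)]
    \item\label{E:dvr} The ring $A[T]/(E)$ is a complete dvr with the same residue field as $A$, and the class of $T$ is a uniformizer.
    \item\label{E:converse} If the residue field of $A$ is algebraically closed, then the integral closure of $A$ in any extension of degree $r$ of its fraction field, separable or not, is of the form $A[T]/(E)$ with $E$ Eisenstein of degree $r$.
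\end{enumerate}

\subsection{The general setup}

The following notation is in force in Sections \ref{sec:lifting} and \ref{sec:analysis}.

\begin{setup}\label{setup}
Let $A$ be a complete dvr with uniformizer $t$ and arbitrary residue field $L$. Let $\X$ be a strictly semi-stable $A$-scheme with special fibre $Y = \bigcup_{i \in I} Y_i$. Let $A' = A[T]/(E)$ with $E$ as in \eqref{eq:eisenstein}, and let $s \in A'$ be the class of $T$. Put $\X' = \X \times_A A'$, with generic fibre $X'$ and finite projection $q \colon \X' \to \X$. Since $A'/sA' = L$, the morphism $q$ identifies the special fibre $\{s = 0\}$ of $\X'$ with $Y$. We write $\iota \colon Y \hookrightarrow \X'$ for this principal Cartier divisor.
\end{setup}

\section{Lifting of closed points}\label{sec:lifting}

In this section we lift any closed point of $Y$ to a curve on $\X'$ with prescribed orders of contact along the components.

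\begin{definition}
A \emph{weight} at a closed point $y \in Y$ is a vector $a \in \Z_{\geq 0}^I$ with $\sum_i a_i = r$ such that $a_i > 0$ if and only if $y \in Y_i$.
\end{definition}

\begin{lemma}\label{lem:lift}
For every closed point $y \in Y$ and every weight $a$ at $y$, there is a class $\Gamma_{y,a} \in \CH_1(\X')$ such that
\begin{enumerate}[label=(\alph*)]
    \item $\deg (\Gamma_{y,a}|_{X'}) = [\kappa(y):L]$,
    \item $\iota^\ast \Gamma_{y,a} = [y]$ in $\CH_0(Y)$,
    \item $\iota_i^\ast q_\ast \Gamma_{y,a} = a_i [y]$ in $\CH_0(Y_i)$ for every $i \in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $x_1,\dots,x_n$ as in \eqref{eq:local}, and let $S$ be the localization of $\mathcal{O}_{\X,y}[T]$ at the maximal ideal $(T,x_1,\dots,x_n)$. It is a regular local ring of dimension $n+1$ with residue field $\kappa(y)$, and $u(T)$ is a unit in $S$. Since $a_1,\dots,a_m \geq 1$, the $n+1$ elements
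\[
    T, \quad u(T)\,x_1 - T^{a_1}, \quad x_2 - T^{a_2}, \ \dots, \ x_m - T^{a_m}, \quad x_{m+1}, \ \dots, \ x_n
\]
generate the maximal ideal, so they form a regular system of parameters. The quotient $V$ of $S$ by the last $n$ of them is thus a dvr with uniformizer $T$ and residue field $\kappa(y)$. In $V$ we have
\[
    u(T)\,t = u(T)\,x_1 \cdots x_m = T^{a_1 + \dots + a_m} = T^r.
\]
Hence $A[T] \to V$ factors through $A'$. Together with $\mathcal{O}_{\X,y} \to V$, this gives an $A'$-morphism $f \colon \Spec V \to \X'$ which sends the closed point to $y$.

The ring $A'$ is complete, $V$ is $s$-adically separated, and $V/sV = \kappa(y)$ is finite over $L$. By the complete form of Nakayama's lemma \cite[Theorem 8.4]{Mat86}, $V$ is a finite $A'$-module. It is torsion-free, hence free of rank $[\kappa(y):L]$. As $\X'$ is separated over $A'$, the morphism $f$ is finite, and
\[
    \Gamma_{y,a} := f_\ast [\Spec V]
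\]
satisfies (a). Finally, $\ord_V(s) = 1$ and $\ord_V(x_i) = a_i$ for $i \leq m$. So (b) and (c) follow from \ref{F:proj}, applied to $f$ and to $q \circ f$, respectively.
\end{proof}

\section{Analysis of the cokernel}\label{sec:analysis}

The curves $\Gamma_{y,a}$ yield all the relations that we need in the cokernel of $\Phi$.

\begin{proposition}\label{prop:key}
In Setup \ref{setup}, assume that $r > |I|$ and that $\deg \colon \CH_0(X') \to \Z$ is injective. Then the complex \eqref{eq:complex} of $\X$ is exact at $\bigoplus_{i} \CH_0(Y_i)$.
\end{proposition}

\begin{proof}
Let $C$ be the cokernel of $\Phi$. For a closed point $y \in Y_i$, let $[y]_i \in C$ be the image of $[y] \in \CH_0(Y_i)$. We have to show that $\deg \colon C \to \Z$ is injective. Consider the homomorphisms
\[
    \rho = (\iota_i^\ast q_\ast)_{i \in I} \colon \CH_1(\X') \longrightarrow C
    \qquad \text{and} \qquad
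    \iota^\ast \colon \CH_1(\X') \longrightarrow \CH_0(Y).
\]
Both vanish on every integral curve $Z \subset Y$. Indeed, $Z$ lies in some $Y_j$ and $q$ is the identity on $Y$, so $\rho[Z]$ is the class of $\Phi[Z]$. Moreover, $\iota^\ast[Z] = 0$ by \ref{F:gysin}, because $Y$ is principal. By our assumption and \ref{F:loc}, a class $\Gamma \in \CH_1(\X')$ of degree $0$ on $X'$ comes from $\CH_1(Y)$. Therefore
\begin{equation}\label{eq:vanishing}
    \deg(\Gamma|_{X'}) = 0 \quad \Longrightarrow \quad \rho(\Gamma) = 0 \ \text{ and } \ \iota^\ast \Gamma = 0.
\end{equation}

\smallskip
\emph{Step 1. We have $[y]_i = [y]_j$ for every closed point $y \in Y_i \cap Y_j$.}
As $r - 1 \geq |I|$, there is a vector $b \in \Z_{\geq 0}^I$ with sum $r-1$ whose positive entries are exactly those of the components through $y$. Let $e_i, e_j \in \Z^I$ be the standard basis vectors. Then $b + e_i$ and $b + e_j$ are weights at $y$. By Lemma \ref{lem:lift} (a), the class $\Gamma = \Gamma_{y,b+e_i} - \Gamma_{y,b+e_j}$ has degree $0$ on $X'$. Lemma \ref{lem:lift} (c) and \eqref{eq:vanishing} give
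\[
    [y]_i - [y]_j = \rho(\Gamma) = 0.
\]

\smallskip
\emph{Step 2. The degree is injective on $\CH_0(Y)$.}
Let $z = \sum_y n_y [y]$ have degree $0$. Since $r \geq |I|$, we can choose a weight $a(y)$ at each $y$. By Lemma \ref{lem:lift} (a), the class $\Gamma = \sum_y n_y \Gamma_{y,a(y)}$ has degree $0$ on $X'$. Lemma \ref{lem:lift} (b) and \eqref{eq:vanishing} give $z = \iota^\ast \Gamma = 0$.

\smallskip
Now send a closed point $y \in Y$ to $[y]_i \in C$, where $Y_i$ is any component through $y$. By Step 1, this defines a surjection from the group of zero-cycles on $Y$ onto $C$. It kills the divisor of a rational function on an integral curve in $Y$, because such a curve lies in a single $Y_i$. We obtain a surjection $\CH_0(Y) \to C$ which preserves degrees. By Step 2, the degree is injective on $C$.
\end{proof}

\section{Proof of the main result}\label{sec:main}

It remains to choose the Eisenstein polynomial.

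\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $t$ be a uniformizer of $R$, let $K$ be its fraction field, and let $X$ be the generic fibre of $\X$. A $k$-point of $Y$ shows that the complex of $\X_A$ is exact at $\Z$. By \ref{F:gysin}, this complex does not change if we replace $A$ by its completion. So we may assume that $A$ is complete, and then it contains the completion $\widehat{R}$ of $R$.

The decomposition of the diagonal of $X_{\overline{K}}$ involves finitely many subvarieties and rational functions, so it exists over a finite extension $F_0/K$. Choose a finite extension $F$ of the fraction field of $\widehat{R}$ which contains $F_0$ over $K$. After adjoining a root of $t$, we may assume that its degree $r$ is larger than $|I|$. By \ref{E:converse}, the field $F$ is the fraction field of $\widehat{R}[T]/(E)$ for an Eisenstein polynomial $E$ of degree $r$.

Since $t$ is a uniformizer of $A$, the polynomial $E$ is also Eisenstein over $A$. Thus $\X_A$ and $A' = A[T]/(E)$ are as in Setup \ref{setup}. The fraction field $K'$ of $A'$ contains $F$ and hence $F_0$. The variety $X$ is proper, geometrically integral, and smooth by Section \ref{sec:semistable}. By Section \ref{sec:diagonal}, the degree is therefore injective on $\CH_0(X_{K'})$. As $X_{K'}$ is the generic fibre of $\X_A \times_A A'$, Proposition \ref{prop:key} shows that the complex of $\X_A$ is also exact in the middle.
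\end{proof}

\end{document}
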